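\documentclass{amsart}
\usepackage{amscd,amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\D}{{\Delta}}
\newcommand{\la}{{\lambda}}
\newcommand{\bul}{{\bullet}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Arrangements and integral local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
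Cohen and Orlik identified the linear part of the universal complex of
a hyperplane arrangement with the Aomoto complex.  We linearize the
integral universal complex to all orders, with explicit denominators
which depend only on a field of definition.  Away from the prime $2$,
these are the Minkowski-Schur bounds for finite linear groups, and we
show that they are best possible.  It follows that the Orlik-Solomon
algebra computes $p$-adic local system cohomology, torsion included, on
a closed polydisc.  For arrangements over $\Q$ and odd $p$, the optimal
radius is exactly $p^{-p/(p-1)^2}$.  We also show that the mod $N$
upper bound of Cohen and Orlik fails whenever $N$ is not a prime power.
\end{abstract}

\maketitle

\section{Introduction}

Fix an arrangement $\A=\{H_1,\dots,H_n\}$ of affine hyperplanes in
$\C^\ell$.  Write $M$ for its complement, and $A^\bul=H^*(M;\Z)$ for its
Orlik-Solomon algebra, with standard generators $a_1,\dots,a_n$, see
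\cite{OT}.  An $n$-tuple $t$ of units in a commutative ring $\OO$
defines a rank one local system $\OO_t$ on $M$, with monodromy $t_j$
about $H_j$.  All the groups $H^*(M;\OO_t)$ are obtained by putting
$x=t$ in one \emph{universal complex} $(K^\bul,\D^\bul(x))$, whose terms
are $K^q=\Lambda\otimes A^q$, where
$\Lambda=\Z[x_1^{\pm1},\dots,x_n^{\pm1}]$.  The matrices $\D^q(x)$ are
hard to determine.  By contrast, the matrices $\mu^q(y)$ of
multiplication by $a_y=\sum y_ja_j$, which make up the \emph{Aomoto
complex}, can be read off from the intersection poset.

The main theorem of Cohen and Orlik \cite[Theorem~1.2]{CO} says that,
over $\C$, the linear part of $\D^\bul(e^y)$ is $\mu^\bul(y)$.  It is now
known in two stronger forms.  It holds over $\Z$, by work of
Dimca-Papadima \cite{DP1} and Papadima-Suciu \cite{PS}.  Over $\C$, the
higher order terms can be removed by a change of basis; this goes back
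to Esnault-Schechtman-Viehweg \cite{ESV}, and is treated in general by
Dimca-Papadima \cite{DP2}.  The first form stops at order one, and the
second says nothing about torsion.  They cannot simply be merged, since
$M$ may carry non-zero Massey products mod $p$, see Matei \cite{Ma} and
Suciu \cite{Su2}.  We determine the denominators which are needed to
merge them.

Every arrangement is \emph{defined over} some finitely generated field
$F\subset\C$, in the sense that each hyperplane has an equation with
coefficients in $F$.  Let $\zeta_N=\exp(2\pi\mathrm i/N)$, let $w_i$ be
the largest $N$ for which the exponent of $\Gal(F(\zeta_N)/F)$ divides
$i$, and set
\[
W_0=1,\qquad W_r=w_1w_2\cdots w_r .
\]
For $F=\Q$, the numbers $W_1,W_2,\dots$ are $2,48,96,23040,\dots$.

\begin{thm}\label{thm:main}
Let $\A$ be defined over $F$.  There are matrices of power series
$\Phi^q(y)=I+\Phi^q_1(y)+\Phi^q_2(y)+\cdots$ such that the entries of
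$W_r\Phi^q_r$ are forms of degree $r$ with integer coefficients, and
\begin{equation}\label{eq:main}
\D^q(e^y)\,\Phi^q(y)=\Phi^{q+1}(y)\,\mu^q(y)\quad\text{for all }q.
\end{equation}
\end{thm}

The denominators do not depend on $n$, $\ell$ or $q$.  Now let $p$ be a
prime, and let $v$ be the $p$-adic valuation with $v(p)=1$.  By a
\emph{$p$-adic ring} we mean the ring of integers of a finite extension
of $\Q_p$.  Put
\[
\rho_p(F)=\lim_{r\to\infty}v(W_r)/r .
\]
This number is computed in \eqref{eq:rho}.  It always exceeds
$1/(p-1)$, and $\rho_p(\Q)=p/(p-1)^2$ for odd $p$.

\begin{thm}\label{thm:padic}
Let $\A$ be defined over $F$, let $\OO$ be a $p$-adic ring, and suppose
that $v(t_j-1)\ge\rho_p(F)$ for all $j$.  Then, with $\la_j=\log t_j$,
\[
H^q(M;\OO_t)\simeq H^q(\OO\otimes A^\bul,a_\la\wedge)\quad\text{for all }q.
\]
\end{thm}

Our next result is that both statements are optimal.  Call a sequence
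of positive integers $D_0=1,D_1,D_2,\dots$ a \emph{scale} if
$D_aD_b\mid D_{a+b}$ and $(r+1)!\mid D_r$.  Equivalently, the series
$\sum f_r(y)$, with $f_r$ a form of degree $r$ and $D_rf_r$ integral,
form a ring $\Z[[y]]_D$ which contains $(e^{y_j}-1)/y_j$.  The sequence
$W$ is a scale.  As in Harris-Segal \cite{HS}, call $F$
\emph{exceptional} if $\Gal(F(\zeta_{2^h})/F)$ is not cyclic for some
$h$.

\begin{thm}\label{thm:sharp}
Suppose that $p$ is odd, or that $F$ is not exceptional.
\begin{enumerate}
\item If Theorem~\ref{thm:main} holds for all arrangements over $F$ with
a scale $D$ in place of $W$, then $v(D_r)\ge v(W_r)$ for every $r$.
\item If $1/(p-1)<\gamma<\rho_p(F)$, then the conclusion of
Theorem~\ref{thm:padic} fails for some arrangement over $F$, some
$\OO$, and some $t$ with $v(t_j-1)\ge\gamma$ for all $j$.
\end{enumerate}
If $p=2$ and $F$ is exceptional, the same holds with
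$v(W_r)-\lfloor r/2\rfloor$ in place of $v(W_r)$, and with
$\rho_2(F)-1/2$ in place of $\rho_2(F)$.
\end{thm}

The first two theorems come from a Galois symmetry of the universal
complex.  The use of such symmetries to prove formality is due to
Deligne and Sullivan.  The closest work known to us is that of
Cirici-Horel \cite{CH}, who obtain formality mod $p$ in a bounded range
for arrangement complements.  Denominators are estimated in a similar
way by Litt \cite{Li} for fundamental groups, and by
Alekseev-Podkopaeva-\v Severa \cite{APS} for associators, where the
slope $p/(p-1)^2$ already appears as an upper bound.  Most of the work
here lies in Theorem~\ref{thm:sharp}.  For each finite group
$G\subset\GL_r(F)$, we write down an arrangement which forces $|G|$ to
divide $D_r$.

Cohen and Orlik applied their linearization to bound the Betti numbers
of the complex local system $\LL$ with monodromy $t_j=\zeta_N^{k_j}$.
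With $\Z_N=\Z/N\Z$ and $A_N^\bul=\Z_N\otimes A^\bul$, the inequality
stated in \cite[Theorem~1.3]{CO} is
\begin{equation}\label{eq:UB}
\dim_\C H^q(M;\LL)\le\rank_{\Z_N}H^q(A^\bul_N,a_k\wedge).
\end{equation}
(The symbol $\Z_p$ will be reserved for the $p$-adic integers.)
Papadima and Suciu \cite{PS} proved a bound of this kind for prime
powers $N$, and showed by examples that general spaces require this
restriction.  So do arrangements.

\begin{thm}\label{thm:modN}
If $N>1$ is not a prime power, there are an arrangement and weights $k$
with $\gcd(k_1,\dots,k_n)=1$ for which $H^2(M;\LL)\ne0$ and
$H^2(A^\bul_N,a_k\wedge)=0$.  Thus \eqref{eq:UB} is false for every such
$N$.
\end{thm}

\section{Linearization to All Orders}

\subsection{Preliminaries}
The complement $M$ is homotopy equivalent to a CW-complex with
$\rank A^q$ cells of dimension $q$, see \cite{DP1,Ra}.  We take
$(K^\bul,\D^\bul(x))$ to be the cochain complex of such a model with
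coefficients in the local system $\Lambda_x$.  It is the integral form
of the complex of \cite{CO}.  The first order theorem,
\cite[Theorem~D]{PS}, identifies $K^q$ with $\Lambda\otimes A^q$ in such
a way that
\begin{equation}\label{eq:first}
\D^q(x)\equiv\mu^q(x_1-1,\dots,x_n-1)\mod (x_1-1,\dots,x_n-1)^2 .
\end{equation}
We omit the superscript $q$ when it is clear, and denote homogeneous
parts by subscripts.  If $g\in\Z_p[[x_1-1,\dots,x_n-1]]$, then the part
of degree $j$ of $g(e^y)$ has coefficients in $(1/j!)\Z_p$.

\subsection{The denominators}
Let $\Gamma\subset\Z_p^*$ be the image of the $p$-adic cyclotomic
character of $F$.  It is open since $F$ is finitely generated, and
$v(w_i)=\min_{\kappa\in\Gamma}v(\kappa^i-1)$.  Put $F'=F(\zeta_p)$ if
$p$ is odd, and $F'=F(\zeta_4)$ if $p=2$.  Let $d=[F':F]$ and
$s=v(W_d)$.

\begin{lem}\label{lem:W}
There is $\kappa\in\Gamma$ with $v(\kappa^i-1)=v(w_i)$ for all $i\ge1$.
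The sequence $W$ is a scale, and
\begin{equation}\label{eq:W}
v(W_{hd+j})=hs+v(h!)+v(W_j)\qquad(h\ge0,\ 0\le j<d).
\end{equation}
\end{lem}

\begin{proof}
For odd $p$, let $\kappa$ be a topological generator of $\Gamma$.  Then
$v(w_i)=0$ unless $d\mid i$, and $v(w_{hd})=v(w_d)+v(h)$.

For $p=2$ and any $\kappa\in\Z_2^*$, the valuation $v(\kappa^i-1)$ is
$v(\kappa-1)$ if $i$ is odd, and $v(\kappa^2-1)+v(i/2)$ if $i$ is even.
As $\Gamma$ is not a union of two proper subgroups, some
$\kappa\in\Gamma$ minimizes both $v(\kappa-1)$ and $v(\kappa^2-1)$.
Moreover, $\kappa\equiv1\bmod4$ exactly when $d=1$.  In each case,
summation gives \eqref{eq:W}.

The valuation of $W_{a+b}/W_aW_b$ is that of a Gaussian binomial
coefficient evaluated at $\kappa$, so it is non-negative.  Finally,
$p\mid w_i$ whenever $p-1\mid i$, so
$v(W_r)\ge\lfloor r/(p-1)\rfloor\ge v((r+1)!)$.
\end{proof}

Recall that $v(h!)=(h-\|h\|)/(p-1)$, where $\|h\|$ is the sum of the
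digits of $h$ in base $p$.  Hence
\begin{equation}\label{eq:rho}
\rho=\rho_p(F)=\frac1d\Bigl(s+\frac1{p-1}\Bigr)>\frac1{p-1},
\end{equation}
and for $r=hd+j$ with $0\le j<d$,
\begin{equation}\label{eq:defect}
r\rho-v(W_r)=\frac{\|h\|}{p-1}+\bigl(j\rho-v(W_j)\bigr).
\end{equation}
Here $v(W_j)=0$ for odd $p$ and $v(W_j)=j$ for $p=2$.  So both terms on
the right are non-negative, and their sum is positive if $r\ge1$.

\subsection{Galois symmetry}
The following is the only place in the proof of Theorem~\ref{thm:main}
where the field of definition is used.

\begin{prop}\label{prop:galois}
Let $\A$ be defined over $F$ and let $\kappa\in\Gamma$.  There are
matrices $B^q(x)$ over $\Z_p[[x_1-1,\dots,x_n-1]]$ with $B^q(\bone)=I$
and
\begin{equation}\label{eq:B}
\kappa\,\D^q(x)B^q(x)=B^{q+1}(x)\D^q(x^\kappa).
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda_h=\Lambda/(p^h,x_1^{p^h}-1,\dots,x_n^{p^h}-1)$, a finite
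local ring, and let $\LL_h=(\Lambda_h)_x$.  Choose equations $\alpha_j$
for the $H_j$ over $F$.  As an \'etale sheaf, $\LL_h$ is associated to
the torsor of $p^h$-th roots of $\alpha_1,\dots,\alpha_n$, through the
identification of the $p^h$-th roots of unity with $\Z/p^h\Z$ given by
$\zeta_{p^h}$.

An automorphism of $\C$ over $F$ induces an automorphism of the scheme
$M$.  It preserves this torsor, and alters the identification by the
cyclotomic character.  So for a suitable automorphism, the pullback of
$\LL_h$ is $(\Lambda_h)_{x^\kappa}$.  The \'etale cohomology complexes of
the two sheaves are therefore isomorphic in the derived category of
$\Lambda_h$-modules.  For finite local systems on smooth complex
varieties, \'etale and singular cohomology agree
\cite[XI, 4.4]{SGA}.  Thus there is a chain homotopy equivalence from
$(\Lambda_h\otimes A^\bul,\D(x^\kappa))$ to
$(\Lambda_h\otimes A^\bul,\D(x))$.  It is an isomorphism, because both
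differentials vanish modulo the maximal ideal.

As $h$ varies, the sets of such isomorphisms form an inverse system of
non-empty finite sets.  An element of the limit gives invertible
matrices $C^q(x)$ with $\D^q(x)C^q(x)=C^{q+1}(x)\D^q(x^\kappa)$.  Then
$B^q=\kappa^qC^q/C^0(\bone)$ satisfies \eqref{eq:B}, and $B^0(\bone)=1$.
By \eqref{eq:first}, the linear terms of \eqref{eq:B} say that
$B^\bul(\bone)$ commutes with multiplication by each $a_j$.  Since the
$a_j$ generate $A^\bul$, we get $B^q(\bone)=I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first work at one prime $p$.  Take $\kappa$ as in Lemma~\ref{lem:W},
and write $B(e^y)=I+B_1+B_2+\cdots$.  The equation
$\Psi(y)=B(e^y)\Psi(\kappa y)$ has a unique solution with $\Psi_0=I$,
given by
\[
(1-\kappa^r)\Psi_r=\sum_{j=1}^r\kappa^{r-j}B_j\Psi_{r-j}.
\]
Now $j!B_j$ is integral, and $j!\,W_{r-j}$ divides $W_{j-1}W_{r-j}$,
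which divides $W_{r-1}$.  By induction, $W_r\Psi_r$ has coefficients in
$\Z_p$.

Put $\D'(y)=\Psi(y)^{-1}\D(e^y)\Psi(y)$.  Using \eqref{eq:B}, we find
\[
\kappa\D'(y)=\Psi(y)^{-1}B(e^y)\D(e^{\kappa y})\Psi(\kappa y)=\D'(\kappa y).
\]
Since $\kappa$ is not a root of unity, $\D'$ is homogeneous of degree
one.  So $\D'=\mu$ by \eqref{eq:first}, and $\Psi$ solves
\eqref{eq:main} over $\Z_p[[y]]_W$.

We now construct $\Phi$ degree by degree.  Suppose that
$\Phi_{<r}=I+\dots+\Phi_{r-1}$ has entries in $\Z[[y]]_W$ and satisfies
\eqref{eq:main} in degrees at most $r$.  In degree $r+1$, the equation
is a finite system of linear equations over $\Q$ for the coefficients
of $W_r\Phi_r$.  It has a solution in $\Z$ provided it has one in every
$\Z_p$.

Given $p$, take $\Psi$ as above and let $U=\Psi^{-1}\Phi_{<r}$.  Then
$U$ has entries in $\Z_p[[y]]_W$, and $\mu U=U\mu$ in degrees at most
$r$.  As $\mu$ is linear, each of $U_0,\dots,U_{r-1}$ commutes with
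$\mu$.  So $\Psi U_{<r}$ solves \eqref{eq:main} over $\Z_p[[y]]_W$, and
it agrees with $\Phi_{<r}$ in degrees below $r$.  Its part of degree $r$
is the required $p$-adic solution.
\end{proof}

\section{$p$-adic Local Systems}

If $v(t_j-1)>\rho$ for all $j$, the series $\Phi(\log t)$ converges,
and Theorem~\ref{thm:padic} follows at once.  On the boundary it need
not converge, and we pass to a subsequence of partial sums.

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
Let $\epsilon=\rho-1/(p-1)>0$.  We have $v(\la_j)\ge\rho$ and
$e^\la=t$.  Write $\D(e^y)=\sum_{j\ge1}\D_j(y)$.  Then
\[
v(\D_j(\la))\ge j\epsilon\quad\text{and}\quad
v(\Phi_i(\la))\ge i\rho-v(W_i).
\]
By \eqref{eq:defect}, the partial sums
$\Phi_{\le r}(\la)=\sum_{i\le r}\Phi_i(\la)$ are matrices over $\OO$,
congruent to $I$ modulo the maximal ideal.  Adding the parts of
\eqref{eq:main} of degree at most $r+1$ gives
\[
\D(t)\Phi_{\le r}(\la)-\Phi_{\le r}(\la)\mu(\la)
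=\sum_{i\le r,\ i+j>r+1}\D_j(\la)\Phi_i(\la).
\]

Let $r=d(p^h-1)$, and fix $J$.  The terms with $j>J$ have valuation
greater than $J\epsilon$.  In the other terms, $\lfloor i/d\rfloor$ lies
between $p^h-1-J$ and $p^h-1$, so its digit sum tends to infinity with
$h$.  By \eqref{eq:defect}, so does the valuation of these terms.  Hence
the right side tends to zero as $h\to\infty$.  Since $\OO$ is compact,
the matrices $\Phi^q_{\le r}(\la)$ converge for all $q$ along a
subsequence.  The limit is an isomorphism of complexes from
$(\OO\otimes A^\bul,\mu(\la))$ to $(\OO\otimes A^\bul,\D(t))$.
\end{proof}

For rational arrangements, this gives an exact topological meaning to
many of the complexes in \eqref{eq:UB}.

\begin{cor}
Let $\A$ be defined over $\Q$ and let $N$ be odd.  If
$t_1,\dots,t_n\in\Z_N$ are congruent to $1$ modulo each prime factor of
$N$, then
\[
H^*(M;(\Z_N)_t)\simeq H^*(A^\bul_N,a_{\log t}\wedge).
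\]
\end{cor}

\begin{proof}
We may assume that $N$ is a power of $p$.  Lift the $t_j$ to $1+p\Z_p$.
Since $\rho_p(\Q)\le3/4$, the preceding proof gives an isomorphism of
complexes over $\Z_p$, which we reduce mod $N$.
\end{proof}

\section{Optimality}

We restrict the universal complex to a one-parameter subgroup.  Let
$R=\Z[[u]]$.  For $k\in\Z^n$, substitute $x_j=(1+u)^{k_j}$ and put
\[
\widetilde K^\bul=(R\otimes A^\bul,\widetilde\D(u)),\qquad
\widetilde\D(u)=\D((1+u)^k)/u .
\]
By \eqref{eq:first}, $\widetilde K/u$ is the complex
$(A^\bul,a_k\wedge)$.  A bar will denote reduction mod $u$.

\begin{prop}\label{prop:key}
Let $G\subset\GL_r(F)$ be a finite group, $r\ge1$.  There are an
arrangement over $F$, weights $k_j\in\{0,\pm1\}$, a degree $q$, classes
$\Xi,\Theta\in H^q(\widetilde K)$, and a homomorphism
$\varepsilon:H^q(A^\bul,a_k\wedge)\to\Z$ such that
\[
u^r\,\Xi=|G|\,\Theta\qquad\text{and}\qquad\varepsilon(\bar\Xi)=1 .
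\]
\end{prop}

The proof has two steps.  We first realize a cube of restrictions of an
arrangement by a complex $\widetilde K$.  We then map such a cube to a
space on which $G$ acts freely.

\subsection{Dividing the differential}
Let $Y$ be a space of finite homotopy type with a map $f:Y\to\C^*$.
Let $C^\bul(Y)$ be its singular cochain complex with coefficients in the
pullback of the rank one $R$-local system on $\C^*$ with monodromy
$1+u$.  Define a complex
\[
E^q(Y)=\{c\in C^q(Y)\mid \delta c\in uC^{q+1}(Y)\},
\quad\text{with differential }\delta/u .
\]
This is the d\'ecalage of Deligne and Berthelot-Ogus.  It is functorial
for all complexes without $u$-torsion.  We use the following
properties, see \cite[Lemma~6.4, Proposition~6.12]{BMS}.
\begin{enumerate}
\item[(a)] $H^q(E)$ is the quotient of $H^q(C)$ by the elements killed
by $u$.  So it is finitely generated, and the construction preserves
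quasi-isomorphisms.
\item[(b)] The natural map $c\mapsto[\bar c]$ is a quasi-isomorphism
from $E/u$ to $H^*(Y;\Z)$, equipped with the Bockstein differential.
\end{enumerate}
If $Y=M$ and $f=\prod\alpha_j^{k_j}$, then $E(M)$ is quasi-isomorphic to
$\widetilde K$, and the Bockstein is $a_k\wedge$.  By (a) and Nakayama's
lemma, a map between total complexes of finitely many $E(Y)$ is a
quasi-isomorphism if it is one mod $u$.

\subsection{Cubes of restrictions}
Let $Z$ be the complement of an arrangement in $\C^m$.  For
$\sigma\subset[m]=\{1,\dots,m\}$, let $Z_\sigma$ be its intersection with
the coordinate subspace $\C^\sigma$, with the constant map to $\C^*$.
Form the total complex
\[
P(Z)=\bigoplus_{\sigma\subset[m]}E(Z_\sigma).
\]
Here $E^q(Z_\sigma)$ lies in degree $q+1-|\sigma|$, and the second
differential is the alternating sum of the restrictions to the
$Z_{\sigma\setminus i}$.  Consider also the arrangement complement
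\begin{equation}\label{eq:M}
M=\{(z,\xi)\in Z\times\C^m\mid \xi_i\ne0,\ \xi_i\ne z_i\text{ for all }i\},
\qquad f=\prod_{i=1}^m\frac{\xi_i-z_i}{\xi_i}.
\end{equation}

\begin{lem}\label{lem:cube}
The complex $E(M)$ is quasi-isomorphic to $P(Z)[1-2m]$.
\end{lem}

\begin{proof}
For $S\subset[m]$, let $V_S$ be the set of $z$ which remain in $Z$ when
the coordinates $z_i$, $i\in S$, are multiplied by arbitrary numbers in
$[0,1]$.  These open sets decrease as $S$ grows, and $V_S$ deformation
retracts to $Z_{[m]\setminus S}$.  For $0\le j\le m$, put
\[
Y_{j,S}=\{(z,\xi_1,\dots,\xi_j)\mid z\in V_S,\ \xi_i\ne0,z_i\},\qquad
f_j=\prod_{i\le j}(1-z_i/\xi_i).
\]
Define $Y'_{j,S}\supset Y_{j,S}$ in the same way, with
$Z_{[m]\setminus S}\times\C^S$ in place of $V_S$.  It is an arrangement
complement, or is empty.  Multiplying all $z_i$ and $\xi_i$ with
$i\in S$ by $\theta\in(0,1]$ preserves both spaces, and for small
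$\theta$ carries any compact subset of $Y'_{j,S}$ into $Y_{j,S}$.  So the
inclusion is a weak equivalence.

Let $P_j=\bigoplus_SE(Y_{j,S})[-|S|]$ be the total complex of the
restriction maps.  Then $P_0$ is quasi-isomorphic to $P(Z)[1-m]$.  If
$i\in S$, then $Y'_{m,S}$ has a factor $(\C^*)^2$, with coordinates
$\xi_i$ and $\xi_i-z_i$ of weights $-1$ and $1$.  By (b),
$E(Y_{m,S})$ is then acyclic mod $u$.  So the projection
$P_m\to E(Y_{m,\emptyset})=E(M)$ is a quasi-isomorphism.  It remains to
find quasi-isomorphisms $P_j\to P_{j-1}[-1]$.

Map $Y_{j-1,S}\times S^1$ to $Y_{j,S}$ by $\xi_j=(1+|z_j|)\theta$, where
$\theta\in S^1$.  On the image, $1-z_j/\xi_j$ has a principal logarithm.
This identifies the pullback of the local system with the one pulled
back from $Y_{j-1,S}$.  Slant product with a fundamental cycle of $S^1$
now gives chain maps $\int:E(Y_{j,S})\to E(Y_{j-1,S})[-1]$, natural in
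$S$, and hence a map $P_j\to P_{j-1}[-1]$.

To show that this is a quasi-isomorphism, reduce mod $u$, apply (b),
and filter by $|S\setminus j|$.  Fix $S$ with $j\notin S$, and write
$U=Y'_{j-1,S}$, $\widehat U=Y'_{j,S}$, and $U_0=U\cap\{z_j=0\}$.  Let $e$
and $b$ be the degree one classes of the functions $\xi_j$ and
$1-z_j/\xi_j$.  We must prove that the square of integral Aomoto
complexes
\[
\begin{CD}
H^*(\widehat U) @>{\int}>> H^{*-1}(U)\\
@VVV @VVV\\
H^*(U_0)\otimes\langle1,b,e,be\rangle @>{\int}>> H^{*-1}(U_0)
\end{CD}
\]
has acyclic total complex.  The differentials are $a\wedge$ on the
right and $(a+b)\wedge$ on the left, where $a$ is the class of
$f_{j-1}$.  The maps $\int$ are $H^*(U)$-linear, send $e$ to $1$, and
kill $1$, $b$ and $be$.  They are onto, so it suffices to compare their
kernels.

Apply the deletion-restriction sequence \cite{OT} to the hyperplane
$\xi_j=z_j$ of $\widehat U$.  The deletion has complement $U\times\C^*$,
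and the restriction has complement $U\setminus U_0$.  Apply it again to
$U\setminus U_0$ and the hyperplane $z_j=0$, if $U_0\ne\emptyset$.
Together these give an exact sequence
\[
0\to H^*(U)\otimes\langle1,b,e\rangle\to H^*(\widehat U)\to H^{*-2}(U_0)\to0,
\]
in which $c\,be\mapsto\pm c|_{U_0}$ for $c\in H^*(U)$.  Recall also that
$H^*(U)\to H^*(U_0)$ is onto.  Therefore the two kernels contain the
subcomplexes $H^*(U)\otimes\langle1,b\rangle$ and
$H^*(U_0)\otimes\langle1,b\rangle$, and the vertical map identifies the
two quotients with $H^*(U_0)\,be$.  Each of these subcomplexes is the
cone of an identity map, so is acyclic.  The kernels are thus
quasi-isomorphic.
\end{proof}

\subsection{Finite groups}
The idea that a free action forces divisibility by $|G|$ is familiar
from Browder \cite{Br}.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Choose a non-empty $G$-invariant central arrangement $\B$ in $\C^r$,
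defined over $F$, whose union contains the fixed space of every
$g\ne1$.  Then $G$ acts freely on the complement $X$ of $\B$.  Choose a
point $o\in X\cap F^r$, and let $m=r+2$.

Let $J$ be the join of $m$ copies of $G$.  Its simplices are the
functions $g:\sigma\to G$ with $\emptyset\ne\sigma\subset[m]$.  The
group $G$ acts freely on $J$, and $J$ has reduced homology only in
degree $r+1$.  To a simplex $g$ attach the linear map
\[
\phi_g:\C^\sigma\to\C^r,\qquad\phi_g(z)=\sum_{i\in\sigma}z_i\,g(i)o .
\]
Let $Z\subset\C^m$ be the intersection of the sets $\phi_g^{-1}(X)$ for
all $g:[m]\to G$.  It is the complement of a central arrangement over
$F$, whose equations have all their coefficients non-zero.  So
$Z_\emptyset$ is empty, while every other $Z_\sigma$ is non-empty and
connected.  Each $\phi_g$ maps $Z_\sigma$ to $X$.  These maps are
compatible with passage to faces, and $\phi_{hg}=h\phi_g$ for $h\in G$.

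We take the arrangement and weights given by \eqref{eq:M}, and $q=2m-1$.
By Lemma~\ref{lem:cube}, it is enough to find $\Xi$, $\Theta$ and
$\varepsilon$ for $P=P(Z)$ in degree zero.  By (b), $P/u$ maps to
$\bigoplus_\sigma H^0(Z_\sigma;\Z)$, which is the chain complex of a
simplex.  Its augmentation defines $\varepsilon$.  Let $\Xi$ be the
class of the constant $1\in E^0(Z_{\{1\}})$.  Then
$\varepsilon(\bar\Xi)=1$.

Let $C^\bul$ be the subcomplex of the integral singular cochains of $X$
consisting of all cochains of degree below $r$ and the cocycles of
degree $r$.  The rule
\[
g\otimes c\longmapsto u^{r-i}\phi_g^*c\qquad(c\in C^i)
\]
defines a chain map $C_\bul(J)\otimes_GC^\bul\to P$, where $C_j(J)$ lies
in degree $-j$.  If $g_0:\{1\}\to G$ is a vertex, this map sends
$[g_0\otimes1]$ to $u^r\Xi$.  So it suffices to show that
$[g_0\otimes1]$ is divisible by $|G|$.

The smooth affine variety $X/G$ is homotopy equivalent to a finite
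complex of dimension at most $r$.  Since $C_\bul(J)$ is free, we may
replace $C^\bul$ by the cellular cochains of the corresponding
$G$-cover.  This is a complex of free $\Z G$-modules in degrees
$0,\dots,r$.  As $J$ has reduced homology only in degree $r+1$, the
augmentation induces an isomorphism
\[
H^0(C_\bul(J)\otimes_GC^\bul)\simeq H^0(\Z\otimes_GC^\bul).
\]
Let $\chi\in C^0$ be the characteristic function of a set of orbit
representatives for the vertices.  Then $1=\sum_{h\in G}h\chi$, so
$1=|G|\chi$ in $\Z\otimes_GC^0$.  The complex $\Z\otimes_GC^\bul$ is
torsion free, so $\chi$ is a cocycle there.  This proves the
divisibility.
\end{proof}

\begin{exm}
If $\zeta=\zeta_N\in F$ and $G=\langle\zeta\rangle\subset\GL_1(F)$, we
obtain the arrangement in $\C^6$ defined by
\[
\prod_{a,b=1}^N(z_1+\zeta^az_2+\zeta^bz_3)\cdot\prod_{i=1}^3\xi_i(\xi_i-z_i),
\]
together with a relation $u\,\Xi=N\Theta$ in degree five.
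\end{exm}

The groups in the next lemma are those of Minkowski and Schur, see
\cite{Se}.

\begin{lem}\label{lem:groups}
For each $r$, there is a finite group $G\subset\GL_r(F)$ with
$v(|G|)=v(W_r)$ if $p$ is odd or $F$ is not exceptional, and with
$v(|G|)=v(W_r)-\lfloor r/2\rfloor$ otherwise.
\end{lem}

\begin{proof}
Let $p^a$ be the number of $p$-power roots of unity in $F'$.  Let $G_0$
be the group generated by these roots and $\Gal(F'/F)$, acting on
$F'\simeq F^d$.  It has order $p^ad$.  If $p$ is odd or $d=1$, then
$s=a=v(|G_0|)$.

Let $p=d=2$, so that $\Gamma\cap(1+4\Z_2)=1+2^a\Z_2$ and $s=1+v(w_2)$.
If $F$ is not exceptional, then $\Gamma$ is procyclic and $v(w_2)=a$, so
again $v(|G_0|)=s$.  Otherwise $\Gamma=\pm(1+2^a\Z_2)$ and $v(w_2)=a+1$,
so $v(|G_0|)=s-1$.

For $r=hd+j$ with $0\le j<d$, take $G=(G_0\wr S_h)\times\{\pm1\}^j$ and
use \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
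(1) Apply Proposition~\ref{prop:key} to the group $G$ of
Lemma~\ref{lem:groups}.  Suppose that $\Phi$ solves \eqref{eq:main} over
$\Z[[y]]_D$, with $\Phi(0)=I$.  The series $L=\log(1+u)/u$ is a unit of
$\Z[[u]]_D$.  Substitute $y=uLk$.  The matrices
$\Psi^i=(L^i\,\Phi^i(uLk))^{-1}$ have entries in $\Z[[u]]_D$, and satisfy
\[
\Psi(0)=I,\qquad\mu(k)\Psi=\Psi\widetilde\D .
\]
So $D_r\Psi$ defines a chain map from $\widetilde K/u^{r+1}$ to
$(A^\bul,a_k\wedge)\otimes\Z[u]/u^{r+1}$.  Apply it to
$u^r\Xi=|G|\Theta$, and take the coefficient of $u^r$.  We find that
$D_r\bar\Xi$ is divisible by $|G|$ in $H^q(A^\bul,a_k\wedge)$.  Applying
$\varepsilon$ shows that $|G|$ divides $D_r$.

(2) Increasing $\gamma$ slightly, we may assume it is rational.  By
Lemma~\ref{lem:groups}, there are $r$ and $G\subset\GL_r(F)$ with
$v(|G|)>r\gamma$.  Take the data of Proposition~\ref{prop:key}.  Choose
a $p$-adic ring $\OO$, with uniformizer $\varpi$, which contains an
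element $c$ with $v(c)=\gamma$.  Consider the matrix
$\Omega(T)=\widetilde\D^{q-1}(cT)$ over $\OO[[T]]$.

Each non-zero minor of $\Omega$ has the form $\varpi^a(1+cT)^{-b}g(T)$,
where $g$ is a polynomial which is non-zero mod $\varpi$.  After an
unramified extension of $\OO$, there is a unit $\tau$ for which all the
$g(\tau)$ are units.  Put $t_j=(1+c\tau)^{k_j}$.  Then
\[
\D^{q-1}(t)=c\tau\,\Omega(\tau),\qquad
\mu^{q-1}(\log t)=\log(1+c\tau)\,\Omega(0),
\]
and both scalar factors have valuation $\gamma$.

Suppose that the two groups in Theorem~\ref{thm:padic} are isomorphic
in degree $q$.  Their torsion submodules determine the non-zero
elementary divisors of these two matrices, since none is a unit.  So
$\Omega(\tau)$ and $\Omega(0)$ have the same ideals of minors.  By the
choice of $\tau$, each ideal of minors of $\Omega(T)$ in $\OO[[T]]$ is
then zero or generated by a power of $\varpi$.  Thus, unless $\Omega=0$,
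some entry is a unit times a power of $\varpi$ and divides all the
others.  Clearing its row and column leaves a matrix whose ideals of
minors are of the same kind.  Hence $\Omega(T)$ is equivalent to a
constant diagonal matrix, and its cokernel modulo $\varpi$-power torsion
is a free $\OO[[T]]$-module.

In this free module we have $c^rT^r\Xi=|G|\Theta$.  Since
$v(|G|)>v(c^r)$, the class $\Xi$ is divisible by $\varpi$ there.  Setting
$T=0$, we see that $\bar\Xi$ is divisible by $\varpi$, modulo torsion, in
the cokernel of $\mu^{q-1}(k)$ over $\OO$.  But $\varepsilon$ extends to
this cokernel, since its quotient by $H^q$ is free.  This contradicts
$\varepsilon(\bar\Xi)=1$.
\end{proof}

\section{Upper Bounds mod $N$}

If $N$ is a power of $p$, read the rank in \eqref{eq:UB} as the minimal
number of generators.  Splitting $(A^\bul,a_k\wedge)$ into elementary
complexes shows that this is the $q$-th Betti number of its reduction
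mod $p$.  So \eqref{eq:UB} holds by \cite[Theorem~C]{PS}.  For other
$N$, the argument of \cite{CO} breaks down, because the $N$-th
cyclotomic polynomial takes the value $1$ at $1$.

Let $p$ be a prime factor of $N$, and let $\A_p$ be the arrangement in
$\C^3$ defined by
\[
x\cdot y\cdot(y^p-z^p)\cdot(x^p-z^p)\cdot(x^p-y^p).
\]
Give the hyperplanes in these five factors the weights $p$, $-p$, $1$,
$-1-N/p$ and $N/p$, respectively.  The non-vanishing below comes from
the translated tori found by Suciu \cite{Su1} and Cohen \cite{Co}.

\begin{lem}\label{lem:deleted}
For these weights, $H^1(M;\LL)\ne0$.  If $p'\ne p$ is a prime factor of
$N$, then $H^1(A^\bul_{p'},a_k\wedge)=0$.
\end{lem}

\begin{proof}
Consider the map $g:M\setminus\{z=0\}\to\C\setminus\{0,1\}$ given by
\[
g=\frac{x^p(y^p-z^p)}{y^p(x^p-z^p)},\qquad
1-g=\frac{z^p(x^p-y^p)}{y^p(x^p-z^p)}.
\]
Let the loops about $0$ and $1$ act on $\C$ by rotations with distinct
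centers and with multipliers $\zeta_N$ and $\zeta_p$.  Pull this action
back by $g$.  A meridian of $z=0$ acts trivially, so we obtain an affine
action of $\pi_1(M)$, whose linear part is the monodromy of $\LL$.  As
$g$ is dominant, its image on fundamental groups has finite index.  So
some element of $\pi_1(M)$ acts as a power of the commutator of the two
rotations, a non-trivial translation.  The action has no fixed point,
and therefore $H^1(M;\LL)\ne0$.

Mod $p'$, the weights are $p,-p,1,-1,0$.  Suppose that $a_k\wedge a_b=0$.
Apply the Orlik-Solomon boundary map to the component of this product
at an edge $X$ of codimension two.  This gives $k_Xb_H=b_Xk_H$ for each
$H\supset X$, where $k_X$ and $b_X$ denote sums over the hyperplanes
containing $X$.

Write $P_i$, $Q_i$, $S_i$ for the hyperplanes of the last three
factors.  The double edges $\{x=0\}\cap P_i$ and $\{y=0\}\cap Q_i$ give
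$b_x=pb_{P_i}$ and $b_y=pb_{Q_i}$.  Subtracting a multiple of $k$, we may
assume that $b_x=0$, and so $b_{P_i}=0$ for all $i$.  The edge $y=z=0$
has $k_X=0$, so $b_y=0$, and then $b_{Q_i}=0$ for all $i$.  Finally,
each $S_i$ contains a triple edge $P_j\cap Q_h$, which has $k_X=0$.  So
$b_{S_i}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modN}]
Let $p_1\ne p_2$ be prime factors of $N$, and take
$\A_{p_1}\times\A_{p_2}$ with the above weights.  By
Lemma~\ref{lem:deleted} and the K\"unneth formula, $H^2(M;\LL)\ne0$.

Let $p'$ be any prime factor of $N$.  Mod $p'$, the Aomoto complexes of
both factors have $H^0=0$, since some weight equals $1$.  At least one
of them has $H^1=0$.  Hence $H^2(A^\bul_{p'},a_k\wedge)=0$.  A
composition series of $\Z_N$ now shows that
$H^2(A^\bul_N,a_k\wedge)=0$.
\end{proof}

\begin{rem}
Two questions are not settled here.
\begin{enumerate}
\item For $p=2$ and exceptional $F$, the bounds of
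Theorems~\ref{thm:main} and~\ref{thm:sharp} differ by the factor
$2^{\lfloor r/2\rfloor}$.  For $F=\Q$, the optimal $2$-adic threshold in
Theorem~\ref{thm:padic} lies between $2$ and $5/2$.
\item We do not know whether \eqref{eq:UB} holds for all $N$ in degree
$q=1$, with rank read as the minimal number of generators.
\end{enumerate}
\end{rem}

\end{document}
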